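\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\diag}{diag}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Towers of unstable vortex modes in pseudo-Hermitian theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex in a pseudo-Hermitian field theory can be unstable even when the vacuum has a real mass spectrum. In the two-scalar model this has been seen numerically, as a single growing mode, and ascribed to a locally broken antilinear symmetry. We prove that the long-range tail of the vortex can produce infinitely many growing modes, whose complex eigenvalues accumulate geometrically at the upper mass threshold. The criterion holds at finite mixing and for any winding number. It involves one algebraic function of the vacuum and one reflection coefficient. At weak mixing it is met when $0<m_2^2<2|m_1^2|$, whereas the same sector has no growing mode when $m_2^2>2|m_1^2|$. We also find a surface in parameter space on which the unit vortex is linearly stable against all perturbations. Immediately off this surface it has infinitely many growing modes, although the antilinear symmetry is locally unbroken at every radius.
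\end{abstract}

\maketitle

\section{Introduction}

A field theory does not need a Hermitian Hamiltonian in order to have real particle masses. An unbroken antilinear symmetry such as $\mathcal{PT}$ is enough~\cite{Bender,Mostafazadeh}, and the masses then stay real until the parameters reach an exceptional point. This test concerns the homogeneous vacuum, however. A topological defect gives its fluctuations position-dependent masses, and the reality of their frequencies must be decided separately.

The simplest setting for this question is a pair of complex scalars with antisymmetric mass mixing~\cite{Alexandre}, whose vortices were constructed by Begun, Chernodub and Molochkov~\cite{Begun}. Battye, Cotterill and Millington~\cite{BCM} computed the fluctuation spectrum numerically for two parameter sets, P1 and P2. They found one complex pair of eigenvalues for P1 and none for P2. They traced the difference to a range of radii in which the local mass matrix of P1 has passed through an exceptional point. Their later network simulations~\cite{BCM2} revealed a separate, nonlinear instability, and retain this account of the linear one. To our knowledge, neither stability nor instability has been proved for these vortices.

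In this {\em letter}, we obtain both kinds of result analytically. Theorem~\ref{main} gives a sharp criterion for an infinite tower of growing modes, together with their asymptotic eigenvalues. Theorem~\ref{weak} verifies the criterion at weak mixing and locates the threshold for the instability. Theorem~\ref{surface} gives a family of stable vortices and shows that the absence of local exceptional points does not imply stability.

The mechanism combines several known ideas. The $1/r^2$ tail of an ordinary global vortex binds infinitely many modes~\cite{Blanco}. Such a series becomes a series of resonances when it is coupled to an open channel~\cite{Gailitis}, and an inelastic core rotates it in the complex plane, as for Efimov states with losses~\cite{Braaten,Werner}. A bound mode embedded in a continuum whose energy has the opposite sign becomes unstable, provided that a Fermi golden rule coefficient is non-zero~\cite{CPV}. This last condition usually has to be assumed or checked numerically. The main new step here is to dispense with it: we prove that at most finitely many members of the tower can decouple from the continuum.

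\section{Vortex solutions and stability}

We study the equations of motion
\begin{equation}
\begin{aligned}
\Box\phi_1+m_1^2\phi_1+\mu\phi_2+2\lambda_1|\phi_1|^2\phi_1&=0\,,\\
\Box\phi_2+m_2^2\phi_2-\mu\phi_1+2\lambda_2|\phi_2|^2\phi_2&=0\,,
\end{aligned}
\end{equation}
with real parameters. The mixing $\mu\neq0$ is called $m_3^2$ in Ref.~\cite{BCM}. By a vortex we mean a smooth static solution $\phi_a=v_au_a(r)e^{in\theta}$ with $n\geq1$, real $v_a\neq0$, and real profiles $u_a\to1$ as $r\to\infty$. The constants
\begin{equation}
\beta_a=2\lambda_av_a^2\,,\qquad w_1=\mu v_2/v_1\,,\qquad w_2=\mu v_1/v_2
\end{equation}
satisfy $m_1^2=-\beta_1-w_1$, $m_2^2=w_2-\beta_2$ and $\mu^2=w_1w_2$. With $\Delta_n=\partial_r^2+r^{-1}\partial_r-n^2/r^2$, the profiles obey
\begin{equation}\label{profile}
\Delta_nu_a=\beta_a(u_a^2-1)u_a+w_a(u_2-u_1)\,,\qquad a=1,2\,.
\end{equation}

The instability of Ref.~\cite{BCM} lies in the sector of axisymmetric amplitude perturbations, $\delta\phi_a=\re[\chi_a(r)e^{-i\nu t}]e^{in\theta}$. These satisfy $L\chi=\Lambda\chi$ in $L^2(r\,\dd r)$, where $\Lambda=\nu^2$ and
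\begin{equation}
L=-\Delta_n+\mathcal M+\diag(b_1,b_2)\,,\qquad
\mathcal M=\begin{pmatrix}2\beta_1-w_1&\mu\\-\mu&2\beta_2+w_2\end{pmatrix},\qquad
b_a=3\beta_a(u_a^2-1)\,.
\end{equation}
Non-real eigenvalues come in conjugate pairs, and each pair gives a growing oscillation. We assume throughout that $\mathcal M$ has eigenvalues $0<M_-^2<M_+^2$, so that the vacuum is stable in this sector. We write $\delta=M_+^2-M_-^2$.

Let $\sigma_3=\diag(1,-1)$. Since $\sigma_3\mathcal M$ is symmetric, there is a constant real matrix $S$ with $S^{-1}\mathcal MS=\diag(M_+^2,M_-^2)$ and $S^T\sigma_3S=\pm\sigma_3$. It can be chosen so that
\begin{equation}
\tau\equiv S^{-1}\sigma_3S=\begin{pmatrix}\tau_0&\tau_1\\-\tau_1&-\tau_0\end{pmatrix},\qquad
\tau_0=\frac{\mathcal M_{11}-\mathcal M_{22}}{\delta}\,,\qquad \tau_1=\frac{2|\mu|}{\delta}\,.
\end{equation}
The vector $y=\sqrt r\,S^{-1}\chi=y_+e_++y_-e_-$ has a heavy component $y_+$ and a light component $y_-$. It obeys
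\begin{equation}\label{ode}
y''=\left[\diag(\kappa^2,-k^2)+W\right]y\,,\qquad
W=\frac{n^2-1/4}{r^2}+Q\,,\qquad
Q=\frac{b_1+b_2}{2}+\frac{b_1-b_2}{2}\,\tau\,,
\end{equation}
where $\kappa^2=M_+^2-\Lambda$ and $k^2=\Lambda-M_-^2$.

In \ref{app:tail} we show that $u_a=1-n^2\gamma_a/r^2+O(r^{-4})$ for some constants $\gamma_a$. Substitution in Eq.~\eqref{profile} gives $2\beta_a\gamma_a+w_a(\gamma_2-\gamma_1)=1$, and hence $\gamma_2-\gamma_1=2(\beta_1-\beta_2)/\det\mathcal M$. It follows that $W=(G-\frac14)/r^2+O(r^{-4})$ for a constant matrix $G$, with
\begin{align}
g\equiv G_{++}&=-2n^2+\frac{3n^2(\beta_1-\beta_2)}{M_+^2M_-^2}\left[w_1+w_2+\tau_0(w_1-w_2)\right],\label{g}\\
G_{+-}&=\frac{3n^2(\beta_1-\beta_2)(w_1-w_2)}{M_+^2M_-^2}\,\tau_1\,.\label{Goff}
\end{align}
If $g<0$, the tail in the heavy channel is attractive enough to bind a tower of states. Their fate is decided by a single solution at the threshold $\Lambda=M_+^2$.

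\begin{theorem}\label{main}
Consider any vortex with $\beta_1\neq\beta_2$, $v_1^2\neq v_2^2$ and $g=-s^2<0$, where $s>0$. At $\Lambda=M_+^2$, Eq.~\eqref{ode} has a solution, unique up to scale, that is regular at the origin and behaves at infinity as
\begin{equation}\label{threshold}
y_+=\sqrt r\left[A_+r^{is}+A_-r^{-is}+o(1)\right],\qquad y_-=Be^{ikr}+o(1)\,.
\end{equation}
Its reflection coefficient $\mathcal R=|A_-/A_+|$ is at most one.
\begin{enumerate}
\item[(i)] If $\mathcal R>e^{-\pi s}$, then $L$ has infinitely many eigenvalues $\Lambda_j$ with $\im\Lambda_j>0$. For some $c>0$,
\begin{equation}\label{tower}
M_+^2-\Lambda_j=c\,e^{-2\pi j/s}e^{-i\vartheta}\,[1+o(1)]\quad(j\to\infty)\,,\qquad \vartheta=-\frac{\ln\mathcal R}{s}\,.
\end{equation}
This includes the case $\mathcal R=1$, in which $\vartheta=0$.
\item[(ii)] If $\mathcal R<e^{-\pi s}$, then a neighbourhood of $M_+^2$ contains no non-real eigenvalue.
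\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sigma_3W$ is symmetric, the Wronskian $\{y,z\}=y^T\sigma_3z'-y'^T\sigma_3z$ of two solutions is constant. In \ref{app:sols} we construct the following solutions.
\begin{enumerate}
\item[(a)] Light waves $X^\pm=e^{\pm ikr}[e_-+O(1/r)]$, with $\{X^-,X^+\}=-2ik$. They are complex conjugates for real $\Lambda$. They are holomorphic in $\Lambda$ on a connected complex neighbourhood $\mathcal U$ of $[M_+^2,\infty)$, which includes the threshold itself.
\item[(b)] At threshold, complex conjugate solutions $Y^\pm=r^{1/2\pm is}[1+o(1)]e_++o(1)e_-$. They satisfy $\{Y^-,Y^+\}=2is$ and have zero Wronskian with both light waves.
\item[(c)] For small $\kappa$ with $\re\kappa>0$, an exponentially decaying solution $\mathcal K$ with $\{\mathcal K,X^\pm\}=0$. It is holomorphic in $\kappa$ and real for real $\kappa$. There is a constant $\alpha\neq0$ such that, at fixed $r$,
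\begin{equation}\label{Klimit}
\mathcal K=\alpha\kappa^{is}Y^++\bar\alpha\kappa^{-is}Y^-+o(1)\qquad(\kappa\to0)\,.
\end{equation}
This holds uniformly in $\arg\kappa$, and also for the radial derivative.
\end{enumerate}

The solutions regular at the origin have a basis $\Psi_1\sim r^{n+1/2}e_+$, $\Psi_2\sim r^{n+1/2}e_-$, which is entire in $\Lambda$ and real for real $\Lambda$. The Wronskian is non-degenerate and $\{\Psi_1,\Psi_2\}=0$, so $y$ is regular exactly when $\{\Psi_1,y\}=\{\Psi_2,y\}=0$. Two independent solutions $y,z$ therefore have a non-zero regular combination exactly when the determinant
\begin{equation}
\mathcal D(y,z)=\{\Psi_1,y\}\{\Psi_2,z\}-\{\Psi_2,y\}\{\Psi_1,z\}
\end{equation}
vanishes.

For $\Lambda$ near $M_+^2$, the solutions having zero Wronskian with both $X^\pm$ form a two-dimensional space. Take the solutions with the Cauchy data of $Y^\pm$ at a fixed radius, project out $X^\pm$, and rescale. This gives a basis $Z^\pm$ of that space with $\{Z^-,Z^+\}=2is$. It is holomorphic in $\Lambda$, equals $Y^\pm$ at threshold, and is a conjugate pair for real $\Lambda$. We define the holomorphic functions
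\begin{equation}
E_\pm(\Lambda)=\mathcal D(Z^\pm,X^+)\,,\qquad D(\Lambda)=\mathcal D(X^-,X^+)\,.
\end{equation}

Expanding $\Psi_1$ and $\Psi_2$ in the basis $Z^\pm,X^\pm$ turns $\{\Psi_1,\Psi_2\}=0$ into $\mathcal D(Z^-,Z^+)=sD/k$. The determinants also obey the Pl\"ucker relation
\[
\mathcal D(Z^-,Z^+)\,D-\mathcal D(Z^-,X^-)\,E_++E_-\,\mathcal D(Z^+,X^-)=0\,.
\]
For real $\Lambda$ we have $\bar D=-D$ and $\mathcal D(Z^\mp,X^-)=\bar E_\pm$, so that
\begin{equation}\label{flux}
|E_-|^2-|E_+|^2=\frac sk\,|D|^2\,.
\end{equation}
The sign on the right is due to the indefinite metric, and would be reversed in a Hermitian theory.

If $E_-$ vanished at threshold, so would $E_+$ and $D$, and hence all six determinants. This is impossible, because $y\mapsto(\{\Psi_1,y\},\{\Psi_2,y\})$ has rank two. Thus $E_-\neq0$. There is then exactly one regular combination $A_+Y^++A_-Y^-+BX^+$ up to scale, and it satisfies $A_+E_++A_-E_-=0$. Consequently $\mathcal R=|E_+/E_-|\leq1$, evaluated at $\Lambda=M_+^2$.

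By (c), $\mathcal K=\alpha_+Z^++\alpha_-Z^-$, where $\alpha_+=\alpha\kappa^{is}+o(1)$ and $\alpha_-=\bar\alpha\kappa^{-is}+o(1)$. For real $\kappa$ we have $|\alpha_+|=|\alpha_-|$ exactly. If $\im\Lambda>0$, then $-\pi/2<\arg\kappa<0$ and $\im k>0$, so both $\mathcal K$ and $X^+$ decay. Any solution that is square integrable at infinity has zero Wronskian with both, and so lies in their span. Such a $\Lambda$ is therefore an eigenvalue exactly when
\begin{equation}\label{quant}
\mathcal D(\mathcal K,X^+)=\alpha_+E_++\alpha_-E_-=0\,.
\end{equation}
Since $|\alpha_+/\alpha_-|=e^{-2s\arg\kappa}[1+o(1)]\leq e^{\pi s}[1+o(1)]$, this has no solution at small $\kappa$ when $\mathcal Re^{\pi s}<1$. This proves (ii).

For (i), put $\zeta=\ln\kappa$. In the strip $|\im\zeta|<\pi/2$, as $\re\zeta\to-\infty$,
\begin{equation}
\Theta(\zeta)\equiv\ln\left(-\frac{\alpha_+E_+}{\alpha_-E_-}\right)=2is\zeta+\Theta_0+o(1)\,,\qquad \re\Theta_0=\ln\mathcal R\,.
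\end{equation}
Equation~\eqref{quant} holds when $\Theta=-2\pi ij$. The points $-\pi j/s+i\Theta_0/2s$ lie inside the strip because $e^{-\pi s}<\mathcal R\leq1$. By Rouch\'e's theorem, there is a root $\zeta_j$ within $o(1)$ of each of them for large $j$. With $\kappa_j=e^{\zeta_j}$ and $\Lambda_j=M_+^2-\kappa_j^2$, this gives Eq.~\eqref{tower}.

It remains to show that $\im\Lambda_j>0$. On the real $\zeta$ axis, $\re\Theta=\ln|E_+/E_-|$. Cauchy's estimate gives $\Theta'=2is+o(1)$ on closed substrips. Integrating from $\re\zeta_j$ to $\zeta_j$, we find
\begin{equation}\label{sign}
[2s+o(1)]\,\arg\kappa_j=\ln\left|\frac{E_+}{E_-}\right|_{\Lambda=M_+^2-|\kappa_j|^2}.
\end{equation}
Our hypotheses make $G_{+-}\neq0$ in Eq.~\eqref{Goff}, and \ref{app:rigid} shows that $D$ is then not identically zero on $\mathcal U$. Being holomorphic at the threshold, $D$ has no zeros in a punctured neighbourhood of it. By Eq.~\eqref{flux}, the right-hand side of Eq.~\eqref{sign} is strictly negative for all large $j$. Hence $\im\Lambda_j>0$, and $\Lambda_j$ is an eigenvalue.
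\end{proof}

In case (i) the vortex is also nonlinearly unstable in the space $H^1\times L^2$ of planar perturbations. This follows from a theorem of Shatah and Strauss~\cite{Shatah}: an equilibrium is unstable if its linearisation generates a strongly continuous semigroup, the generator has spectrum in the open right half-plane, and the remainder is continuous and $O(\|\cdot\|^{1+\epsilon})$ for some $\epsilon>0$. Here the remainder consists of quadratic and cubic terms with bounded coefficients, and the Sobolev inequality gives $\epsilon=1$.

\section{Stable and unstable parameter sets}

We now verify the condition on $\mathcal R$ in open regions of parameter space. Regard $(\beta_1,\beta_2,w_1,w_2)$ as the parameters. Let $U$ be the ordinary global vortex, which solves $\Delta_nU=\beta_1(U^2-1)U$ and has $0<U<1$ for $r>0$~\cite{Herve}. There are two families of points at which $Q$ is diagonal:
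\begin{enumerate}
\item[(A)] the zero-mixing limit $w_1=0$, with $\beta_1>0$, $w_2>\beta_2\geq0$ and $2\beta_1\neq2\beta_2+w_2$, where $u_1=U$ and $\tau_1=0$;
\item[(B)] the surface $\beta_1=\beta_2>0$, with $w_2>w_1$ and $w_1w_2>0$, where $u_1=u_2=U$ solves Eq.~\eqref{profile} and $b_1=b_2$.
\end{enumerate}
In \ref{app:exist} we show that the vortex continues to a neighbourhood of any such point, continuously in the supremum norm, and that $\mathcal R$ is continuous where $g<0$. When $Q$ is diagonal, the regular solution in the light channel is a combination of $X^\pm$. Then $D=0$, and Eq.~\eqref{flux} gives $\mathcal R=1>e^{-\pi s}$. Therefore \emph{near any point of type (A) or (B) with $g<0$, Theorem~\ref{main}(i) applies whenever $w_1w_2>0$ and $\beta_1\neq\beta_2$.} The next two results refer to this branch of vortices.

\begin{theorem}\label{weak}
Fix $n\geq1$, $\lambda_2\geq0$ and $m_2^2>0$, in units where $m_1^2=-1$ and $\lambda_1=1$. For all sufficiently small $\mu\neq0$:
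\begin{enumerate}
\item[(i)] if $m_2^2<2$, the vortex has infinitely many growing modes, which obey Eq.~\eqref{tower} with $s\to\sqrt2\,n$ and $\vartheta\to0$ as $\mu\to0$;
\item[(ii)] if $m_2^2>2$, the spectrum of $L$ is real and positive.
\end{enumerate}
\end{theorem}

\begin{proof}
The ratio $\rho=v_2/v_1$ satisfies $\mu=\rho\,[m_2^2+\lambda_2\rho^2(1-\mu\rho)]$, which has a root $\rho=\mu/m_2^2+O(\mu^3)$. Along this root, $(\beta_1,\beta_2,w_1,w_2)\to(1,0,0,m_2^2)$, a point of type (A). If $m_2^2<2$, then $\tau_0\to1$ and Eq.~\eqref{g} gives $g\to-2n^2$, which proves (i). Part (ii) is proved in \ref{app:real}.
\end{proof}

In Ref.~\cite{BCM}, the antilinear symmetry is called locally unbroken at a given radius if $F_1^2>1$ and $F_2^2>1$ there, where
\begin{equation}
F_a=\frac{m_1^2-m_2^2+(2a-1)(\beta_1u_1^2-\beta_2u_2^2)}{2\mu}\,.
\end{equation}
A vortex for which this holds at all radii was expected to be stable. The surface (B) tests that expectation at finite mixing.

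\begin{theorem}\label{surface}
On the surface (B), every eigenvalue of the $n=1$ vortex is real and non-negative, in every angular sector. For each $n\geq1$, every point of (B) has a neighbourhood in which all the vortices with $\beta_1\neq\beta_2$ have infinitely many growing modes, although $F_1^2>1$ and $F_2^2>1$ for all $r$.
\end{theorem}

\begin{proof}
On (B), a general perturbation $\delta\phi_a=v_a\psi_a$ obeys
\begin{equation}
\Box\psi_a+\beta_1\left[(2U^2-1)\psi_a+U^2e^{2in\theta}\psi_a^*\right]+w_a(\psi_2-\psi_1)=0\,.
\end{equation}
The combination $w_2\psi_1-w_1\psi_2$ satisfies the fluctuation equation of the ordinary vortex. The independent combination $\psi_2-\psi_1$ satisfies the same equation with an additional squared mass $w_2-w_1>0$. The fluctuation operator of the ordinary unit vortex is self-adjoint and non-negative~\cite{Mironescu,delPino}, which proves the first statement.

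On (B) we also have $g=-2n^2$, so Theorem~\ref{main}(i) applies at all nearby points off the surface. Finally, $F_a^2=(w_1+w_2)^2/4w_1w_2>1$ is constant on (B), and the $F_a$ vary continuously in the supremum norm.
\end{proof}

As an example, take the values $m_1^2=-1$, $m_2^2=4$, $\mu=3/2$ and $\lambda_1=1$ of P2, and let $\lambda_2$ vary. In terms of $\rho=v_2/v_1$,
\begin{equation}
\beta_1=1-\frac{3\rho}{2}\,,\qquad\beta_2=\frac{3}{2\rho}-4\,,\qquad\lambda_2=\frac{\beta_2}{\rho^2\beta_1}\,.
\end{equation}
The surface (B) is reached at $\rho=1/3$, where $\lambda_2=9$ and $F_1=F_2=-5/3$. Both $\lambda_2$ and $\beta_1-\beta_2$ have non-zero derivative there. The unit vortex is thus linearly stable at $\lambda_2=9$, and has infinitely many growing modes for every other $\lambda_2$ sufficiently close to $9$.

Equation~\eqref{g} also distinguishes the two unit vortices of Ref.~\cite{BCM}, which both have $\lambda_2=1$. For P2 it gives $g\approx1.22$, so the heavy tail is repulsive. For P1, with $m_2^2=1$ and $\mu=0.1$, it gives $g\approx-2.005$, while $M_+^2\approx1.960$. Theorem~\ref{main} then yields a tower provided that $\mathcal R>e^{-\pi s}\approx0.012$. We have not proved this inequality at $\mu=0.1$, because the range of $\mu$ in Theorem~\ref{weak} is not explicit.

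A rough, non-rigorous estimate for P1 follows if we suppose that the reported pair $1.592\pm0.022i$ already obeys Eq.~\eqref{tower}. This gives $\mathcal R\approx0.92$ and places the next pair near $1.955\pm0.0003i$. Such an imaginary part would be hard to separate from the spurious ones, of size $10^{-4}$ and above, described in Ref.~\cite{BCM}.

\section{Conclusion}

In this {\em letter}, we have proved that pseudo-Hermitian vortices have infinitely many growing modes in open regions of parameter space. These modes are bound by the tail of the vortex in the heavy channel, and they grow by radiating light waves whose energy has the opposite sign. No local exceptional point is needed. At weak mixing, the instability of the amplitude sector switches off at $m_2^2=2|m_1^2|$. At finite mixing, the stable surface $\lambda_1v_1^2=\lambda_2v_2^2$ is surrounded by unstable vortices.

Some questions remain open. The neighbourhoods in Theorems~\ref{weak} and~\ref{surface} are not explicit, and Theorem~\ref{weak}(ii) covers only the axisymmetric amplitude sector. In particular, we have not proved that P2 is stable. For cosmological applications, note that the sizes of the modes in Eq.~\eqref{tower} increase geometrically while their growth rates fall. One would therefore expect the separation between strings and the Hubble damping to decide how much of the tower is active.

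\appendix

\section{The vortex at large complex radius}\label{app:tail}

Put $h=u-(1,1)^T$. Equation~\eqref{profile} becomes
\begin{equation}\label{heq}
h''=\widetilde{\mathcal M}h-\frac{h'}{r}+\frac{n^2u}{r^2}+N(h)\,,\qquad N_a=\beta_a(3h_a^2+h_a^3)\,.
\end{equation}
Here $\widetilde{\mathcal M}$ is $\mathcal M$ with its off-diagonal entries replaced by $w_1$ and $-w_2$, and it has the same eigenvalues. Since $h\to0$ and $(rh')'/r\to0$, we also have $h'\to0$.

Write Eq.~\eqref{heq} as $\mathbf x'=\mathsf A\mathbf x+\mathbf f(r,\mathbf x)$ for $\mathbf x=(h,h')$, where the constant matrix $\mathsf A$ has eigenvalues $\pm M_+,\pm M_-$. Then $\mathbf f(r,0)=O(r^{-2})$, and $\mathbf f$ has Lipschitz constant $O(|r|^{-1}+|\mathbf x|)$. Let $P_s$ and $P_u$ project onto the negative and positive eigenvalues of $\mathsf A$. The bounded solution $\mathbf x$ satisfies
\begin{equation}
\mathbf x(r)=e^{\mathsf A(r-R)}P_s\mathbf x(R)+\int_R^r e^{\mathsf A(r-r')}P_s\mathbf f\,\dd r'-\int_r^\infty e^{\mathsf A(r-r')}P_u\mathbf f\,\dd r'\,.
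\end{equation}

Consider this equation in the sector $|\arg(r-R)|\leq\pi/4$, with the first integral taken along a straight segment and the second along a horizontal half-line. Both kernels are $O(e^{-M_-|r-r'|/\sqrt2})$, and $|r/r'|\leq1+|r-r'|/R$. For large $R$, the right-hand side is therefore a contraction on a small ball of holomorphic functions with norm $\sup|r/R|^2|\mathbf x|$. It is also a contraction on a small ball of bounded continuous functions on $[R,\infty)$, so the fixed point coincides with the vortex there.

Thus $h$ extends holomorphically, with $h=O(r^{-2})$. In the smaller region $\Omega=\{|\arg r|\leq\pi/8,\ \re r\geq R_1\}$, with $R_1$ large, Cauchy's estimates give $h^{(l)}=O(r^{-2-l})$. Equation~\eqref{heq} then gives $\widetilde{\mathcal M}h=-n^2(1,1)^T/r^2+O(r^{-4})$. Hence $W=(G-\frac14)/r^2+O(r^{-4})$ throughout $\Omega$.

\section{Solutions near the threshold}\label{app:sols}

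\emph{Light waves.} We rotate the contour of integration, as in the method of complex scaling~\cite{Aguilar}. For $r\in\Omega$, consider
\begin{equation}\label{Xeq}
X^+(r)=e^{ikr}e_-+\int_0^{\infty e^{i\pi/8}}T(x)\,W(r+x)\,X^+(r+x)\,\dd x\,,\qquad
T(x)=\diag\left(\frac{\sinh\kappa x}{\kappa},\frac{\sin kx}{k}\right).
\end{equation}
The kernel depends on $\kappa$ only through $\kappa^2$, so it has no branch point at the heavy threshold. Both $e^{ikx}T(x)$ and $e^{ikx}T'(x)$ are bounded on the ray, locally uniformly in $\Lambda$, provided that
\[
\im(ke^{i\pi/8})>|\re(\kappa e^{i\pi/8})|\,.
\]
This open condition holds on $[M_+^2,\infty)$, where $\kappa$ is imaginary or zero and $|\kappa|<k$. It therefore holds on a connected neighbourhood $\mathcal U$ that is symmetric under conjugation.

Since $\int|W(r+x)||\dd x|=O(1/|r|)$, the Volterra series for $e^{-ikr}X^+$ converges and is holomorphic in $r$ and $\Lambda$. It gives the behaviour in (a), and the corresponding behaviour of the derivative. For real $r$ we set $X^-(r,\Lambda)=\overline{X^+(r,\bar\Lambda)}$.

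\emph{Heavy solutions.} Let $\widetilde W=W+(s^2+\frac14)r^{-2}e_+e_+^T$. Its $++$ entry is $O(r^{-4})$ and its other entries are $O(r^{-2})$. On the real axis, consider
\begin{equation}\label{Keq}
\mathcal K(r)=\sqrt r\,K_{is}(\kappa r)\,e_++\int_r^\infty\diag(T_+,T_-)\,\widetilde W(r')\,\mathcal K(r')\,\dd r'\,,
\end{equation}
where
\[
T_+=\sqrt{rr'}\left[K_{is}(\kappa r)I_{is}(\kappa r')-I_{is}(\kappa r)K_{is}(\kappa r')\right],\qquad T_-=\frac{\sin k(r'-r)}{k}\,.
\]
For $\re z\geq0$, the modified Bessel functions obey $|K_{is}(z)|\leq Ce^{-\re z}$ and $|I_{is}(z)|\leq Ce^{\re z}$. For small $\kappa$, the relation $k^2=\delta-\kappa^2$ gives $|\im k|\leq\re\kappa$. Hence
\[
|T_+|\leq C\sqrt{rr'}\,e^{(r'-r)\re\kappa}\,,\qquad |T_-|\leq Ce^{(r'-r)\re\kappa}\,.
\]
Measured by $e^{r\re\kappa}(|y_+|/\sqrt r+|y_-|)$, the kernel of Eq.~\eqref{Keq} is then bounded by $Cr'^{-3/2}$, uniformly in $\kappa$. The Volterra series converges uniformly and gives
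\begin{equation}\label{Kbounds}
\mathcal K_+=O(r^{1/2}e^{-r\re\kappa})\,,\qquad\mathcal K_-=O(r^{-1/2}e^{-r\re\kappa})\,.
\end{equation}
By Eq.~\eqref{ode}, the derivatives obey the same bounds. Evaluating the Wronskians at infinity gives $\{\mathcal K,X^\pm\}=0$.

As $\kappa\to0$, we have $T_+\to\sqrt{rr'}\,s^{-1}\sin[s\ln(r'/r)]$. We define $Y^\pm$ by the limiting equation with sources $r^{1/2\pm is}e_+$. The estimates above, with $\kappa=0$, and the differentiated equation give (b). Finally,
\[
K_{is}(z)=\alpha z^{is}+\bar\alpha z^{-is}+O(z^2)\,,\qquad\alpha=2^{-1-is}\Gamma(-is)\,,
\]
and $\kappa^{\pm is}$ is bounded for $\re\kappa>0$. Dominated convergence in the Volterra series therefore gives Eq.~\eqref{Klimit}.

\section{The channels cannot decouple}\label{app:rigid}

We prove that $D\equiv0$ implies $G_{+-}=0$. Let $\Lambda=M_+^2+p^2$ with $p\to\infty$. Put $k_+=p$, $k_-=k$ and $q=k-p=\delta/(k+p)$. In terms of the Bessel and Neumann functions, let $\xi(x)=\sqrt{\pi x/2}\,J_n(x)$ and $\eta(x)=\sqrt{\pi x/2}\,N_n(x)$. Every regular solution satisfies
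\begin{equation}\label{born}
y_\pm=c_\pm\xi(k_\pm r)+\frac1{k_\pm}\int_0^r\left[\eta(k_\pm r)\xi(k_\pm r')-\xi(k_\pm r)\eta(k_\pm r')\right](Qy)_\pm\,\dd r'\,.
\end{equation}
Because $Q$ is integrable, the integral operator is $O(1/k)$ in the norm $\sup|y|/\min(1,kr)^{n+1/2}$.

For $k',k''\in\{p,k\}$, the products $\xi(k'r)\xi(k''r)$ and $\xi(k'r)\eta(k''r)$ are uniformly bounded. Since $q\to0$, the Riemann--Lebesgue lemma shows that, when integrated against an integrable function, they have the limits
\begin{equation}\label{weaklim}
\xi(k'r)\xi(k''r)\rightharpoonup\tfrac12\,,\qquad\xi(k'r)\eta(k''r)\rightharpoonup0\,.
\end{equation}

If $D(\Lambda)=0$, some non-zero combination of $X^\pm$ is regular, and its heavy component vanishes at infinity. By Eq.~\eqref{born}, this requires
\begin{equation}\label{two}
p\,c_+=\int_0^\infty\eta(pr)(Qy)_+\,\dd r\,,\qquad\int_0^\infty\xi(pr)(Qy)_+\,\dd r=0\,.
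\end{equation}
The first condition lets us normalise $c_-=1$, and together with Eq.~\eqref{weaklim} it gives $c_+=o(1/k)$. One iteration of Eq.~\eqref{born} then yields
\[
k\left[y-\xi(kr)e_-\right]_\pm=\frac{\eta(k_\pm r)}{2}\int_0^rQ_{\pm-}\,\dd r'+o(1)\,.
\]
The error tends to zero at each $r>0$, and is uniformly bounded after multiplication by $\xi(pr)$. Inserting this in the second condition of Eq.~\eqref{two}, and using Eq.~\eqref{weaklim} again, we obtain
\begin{equation}\label{Ismall}
I\equiv\int_0^\infty Q_{+-}(r)\,\xi(pr)\,\xi(kr)\,\dd r=o(1/k)\,.
\end{equation}

We now evaluate $I$ directly. Let $\hat Q(\varrho)=\int_0^\infty Q_{+-}J_0(\varrho r)\,r\,\dd r$. The function $Q_{+-}$ is smooth on the plane, because $|\phi_a|^2$ is, and its fourth derivatives are integrable by \ref{app:tail}. Hence $\hat Q=O(\varrho^{-4})$ at large $\varrho$. Also $\hat Q=O(\varrho^{-1/2})$ at small $\varrho$, since $|J_0(x)|\leq x^{-1/2}$. The addition theorem for Bessel functions gives
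\[
I=\frac{\sqrt{pk}}{2}\int_0^\pi\hat Q\left(\sqrt{q^2+z^2}\right)\cos n\varphi\,\dd\varphi\,,\qquad z=2\sqrt{pk}\,\sin\frac\varphi2\,.
\]
The range $\varphi>\pi/2$ contributes $O(k^{-3})$. In the remaining range, $\sqrt{pk}\cos n\varphi\,\dd\varphi=[1+O(z^2/k^2)]\,\dd z$. Therefore
\[
I=\frac12\int_0^\infty\hat Q\left(\sqrt{q^2+z^2}\right)\dd z+O(k^{-2})=\frac12\int_0^\infty Q_{+-}\cos qr\,\dd r+O(k^{-2})\,,
\]
where the second step is Fourier inversion in one of the two planar directions.

Since $r^2Q_{+-}$ is bounded and tends to $G_{+-}$, the substitution $x=qr$ gives
\[
\int_0^\infty Q_{+-}(1-\cos qr)\,\dd r=\frac\pi2\,G_{+-}\,q+o(q)\,.
\]
It follows that
\begin{equation}
I=\frac12\int_0^\infty Q_{+-}\,\dd r-\frac{\pi\delta}{8k}\,G_{+-}+o(1/k)\,.
\end{equation}
This agrees with Eq.~\eqref{Ismall} only if both displayed terms vanish. In particular, $G_{+-}=0$.

\section{Existence and continuity}\label{app:exist}

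Fix a point of type (A) or (B) and its profile $U$. The operator $-\Delta_n+\beta_1(U^2-1)$ annihilates the positive function $U$, so it is non-negative. Adding $2\beta_1U^2$ gives
\[
H=-\Delta_n+\beta_1(3U^2-1)\,,
\]
which has no zero mode and has essential spectrum $[2\beta_1,\infty)$. Thus $H$ is bounded below by a positive constant.

Write $u_a=U+\hat h_a$, with $\hat h_ae^{in\theta}$ in the Sobolev space $H^2(\mathbb R^2)$. Such functions are continuous and vanish at infinity, and their norm controls the supremum norm. Equation~\eqref{profile} defines a smooth map of $\hat h$ and the four parameters into $L^2$. At a point of type (B), it vanishes at $\hat h=0$. Up to sign, its derivative there is similar to $\diag(H,H+w_2-w_1)$, which is invertible.

At a point of type (A), we take $\hat h_1=0$ and solve
\[
(-\Delta_n+m_2^2)\hat h_2+\beta_2\left[(U+\hat h_2)^3-U^3\right]=(\beta_2-\beta_1)(1-U^2)U\,.
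\]
The source is square integrable and $m_2^2=w_2-\beta_2>0$. This is therefore the Euler--Lagrange equation of a coercive, strictly convex functional on $H^1$, and its solution lies in $H^2$ by elliptic regularity. Up to sign, the derivative of the map is triangular, with invertible diagonal entries $H$ and $-\Delta_n+m_2^2+3\beta_2u_2^2$.

In both cases, the implicit function theorem gives the required branch of vortices. Along it, the radius $R$ and the constants in \ref{app:tail} can be chosen locally uniformly, and the holomorphic extension varies continuously. At threshold, the Volterra series for $X^\pm$, $Y^\pm$ and $\Psi_{1,2}$ are uniformly dominated, and their terms depend continuously on the parameters where $g<0$. So $E_\pm(M_+^2)$ are continuous. The derivation of Eq.~\eqref{flux} and of $E_-\neq0$ did not use $G_{+-}\neq0$, so $\mathcal R$ is continuous as well.

\section{Real spectrum for $m_2^2>2$}\label{app:real}

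Under the assumptions of Theorem~\ref{weak}(ii), write
\[
L=\begin{pmatrix}H_1&\mu\\-\mu&H_2\end{pmatrix}.
\]
The diagonal entries are self-adjoint, with $H_2\geq m_2^2$ and $\|H_1-H\|\to0$ as $\mu\to0$. The spectrum of $L$ lies within $|\mu|$ of theirs, so it has positive real part for small $\mu$. The essential spectrum is $[M_-^2,\infty)$, and any non-real point of the spectrum is an eigenvalue.

Suppose that $L\chi=\Lambda\chi$ with $\im\Lambda>0$. Since $\sigma_3L$ is self-adjoint, $\|\chi_1\|=\|\chi_2\|$. The equation $(H_2-\Lambda)\chi_2=\mu\chi_1$ then gives $\re\Lambda\geq m_2^2-|\mu|$. As $M_-^2\to2$, we have $\re k^2\geq(m_2^2-2)/2$ for small $\mu$.

Let $Q^0=\diag(0,3(U^2-1))$ be the limit of $Q$. The uniform convergence of the profiles and their uniform tail expansion give $\sup(1+r)^2|Q-Q^0|\to0$. Equation~\eqref{ode} can be written as $y=-R_0(Q-Q^0)y$, where $R_0$ is the diagonal resolvent with potential $Q^0$ and the given $\kappa$ and $k$. It suffices to bound $(1+r)^{-1}R_0(1+r)^{-1}$ uniformly on $L^2(\dd r)$, since $y=0$ then follows for small $\mu$.

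The heavy kernel is $\sqrt{rr'}\,I_n(\kappa r_<)K_n(\kappa r_>)$. For $\re z\geq0$,
\[
|I_n(z)|\leq\frac{C|z|^ne^{\re z}}{(1+|z|)^{n+1/2}}\,,\qquad|K_n(z)|\leq\frac{C(1+|z|)^{n-1/2}e^{-\re z}}{|z|^n}\,,
\]
so this kernel is at most $Cr_<$. With the weights it is at most $C/r_>$, which defines a bounded operator by Hardy's inequality.

The light kernel is the product of the regular and outgoing solutions for a fixed, real, bounded and integrable potential, divided by the Jost function~\cite{Newton}. On the set $\re k^2\geq(m_2^2-2)/2$, $\im k\geq0$, that product is uniformly bounded. The Jost function is continuous there and tends to one at infinity. It has no zeros on this set, by self-adjointness when $k^2$ is not real and by flux conservation when it is. The light kernel is therefore uniformly bounded, and with the weights it has a uniformly bounded Hilbert--Schmidt norm. This completes the proof.

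\end{document}
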